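\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcounter{mt}
\renewcommand{\themt}{\Alph{mt}}
\newtheorem{MainTheorem}[mt]{Theorem}
\newtheorem{MainCorollary}[mt]{Corollary}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\pr}{pr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{A Whitney extension theorem for convex valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that smooth translation-invariant valuations of degree $k$ are prescribed, together with all their derivatives, along a closed set of subspaces of $\R^n$ of dimension $r>k$ and codimension $c$. To come from one valuation on $\R^n$, they must agree on intersections to infinite order. We prove that this condition is sufficient for every closed subset of the grassmannian if and only if $n>(k+2)c$. No regularity or genericity of the set is assumed.

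For subanalytic sets and $2r>n+k$, we identify the space of obstructions with the $k$-th cohomology of the union of the corresponding great spheres, with coefficients in $\wedge^k(\R^n)^*$. We also find a Hartogs phenomenon: in degrees $k\leq n-3$, compatible valuations on the hyperplanes near a single pencil extend uniquely to $\R^n$. The main step is a Poincar\'e lemma for Whitney forms on arbitrary closed unions of great spheres.
\end{abstract}

\maketitle

\section{Introduction and results}

A valuation is a finitely additive functional on convex bodies. Volume, surface area and the mixed volumes are examples. Since Alesker's solution of McMullen's conjecture \cite{Al01}, much of the theory has been built on the Fr\'echet spaces $\Val_k^\infty(V)$ of smooth, translation-invariant, $k$-homogeneous valuations on $V=\R^n$.

One of the basic ways to study such a valuation is to restrict it to subspaces. By theorems of Klain \cite{Kl} and Schneider \cite{Sch}, it is determined by its restrictions to the subspaces of dimension $k+1$, and an even one by its restrictions to those of dimension $k$. Faifman \cite{Fa} showed that certain proper subsets of the grassmannian already suffice. For even valuations, the possible restrictions to the full grassmannian of $k$-planes were described by Alesker and Bernstein \cite{AB}.

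Faifman and Hofst\"atter \cite{FH} posed the corresponding existence question for a general set of subspaces, and called it the Whitney problem for valuations. Given $\phi_E\in\Val_k^\infty(E)$ for all $E$ in a set $K$ of subspaces, is there $\Phi\in\Val_k^\infty(V)$ with $\Phi|_E=\phi_E$? The family must be smooth and \emph{compatible}, that is, $\phi_E$ and $\phi_{E'}$ must agree on $E\cap E'$. They proved that this suffices for three kinds of sets: the full grassmannian $\Gr_r(V)$ with $r\geq k+2$; certain compact submanifolds whose members meet only at the origin; and finite arrangements that satisfy genericity and dimension conditions. From the second case they derived a Nash-type embedding theorem and Crofton formulas on manifolds. They also asked for a treatment of more general submanifolds.

Whitney's own theorem \cite{Wh34} applies to \emph{every} closed set, and for this it prescribes derivatives as well as values. The same choice is natural here. Indeed, even valuations of degree one are just smooth even functions on the sphere. If three hyperplanes share a subspace of codimension two, then the derivatives of a smooth function along them satisfy a linear relation, which compatibility of values does not detect. In this article we prove the analogue of Whitney's theorem for valuations, and find the exact range of dimensions in which it holds.

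Throughout, $V$ is Euclidean, $1\leq k<r<n$ and $c=n-r$. A \emph{field} is a smooth section $E\mapsto\phi_E\in\Val_k^\infty(E)$ over $\Gr_r(V)$. For a non-empty closed set $K\subset\Gr_r(V)$, let $d_K$ be the distance to $K$. We write $\psi=O(\delta^\infty)$ if $\|\psi\|\leq C\delta^m$ for every $m$ and every continuous, orthogonally invariant seminorm, where $C$ depends on $m$ and the seminorm but not on the subspaces involved.

\begin{Definition}\label{def:main}
A field $\phi$ is \emph{compatible along $K$} if
\[
\phi_E|_F-\phi_{E'}|_F=O\big((d_K(E)+d_K(E'))^\infty\big),\qquad F\subset E\cap E'.
\]
It \emph{extends from $K$} if there is $\Phi\in\Val_k^\infty(V)$ with $\Phi|_E-\phi_E=O(d_K(E)^\infty)$.
\end{Definition}

Both properties depend only on the infinite jets of $\phi$ at the points of $K$. The second says that these jets are those of $E\mapsto\Phi|_E$, and it clearly implies the first. Our main result decides when the converse holds.

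\begin{MainTheorem}\label{mthm:whitney}
The following are equivalent.
\begin{enumerate}
\item For every closed set $K\subset\Gr_r(V)$, every field that is compatible along $K$ extends from $K$.
\item $n>(k+2)c$.
\end{enumerate}
If (2) fails, then (1) fails for a finite set $K$ and a field that is exactly compatible on a neighborhood of $K$.
\end{MainTheorem}

When the values determine the derivatives, this answers the question of \cite{FH} in its original form.

\begin{MainCorollary}\label{mcor:values}
Let $U\subset\Gr_r(V)$ be open, let $\phi$ be a smooth compatible family on $U$, and assume $n>(k+2)c$.
\begin{enumerate}
\item For every compact $K\subset U$ there is $\Phi\in\Val_k^\infty(V)$ with $\Phi|_E=\phi_E$ for all $E\in K$.
\item If $c=1$ and $\phi$ is the restriction of a field, then there is $\Phi\in\Val_k^\infty(V)$ with $\Phi|_E=\phi_E$ for all $E\in U$.
\end{enumerate}
\end{MainCorollary}

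Below the threshold, the answer depends on the topology of the set
\[
X_K=\bigcup_{E\in K}S(E)\subset S(V),
\]
where $S(E)$ denotes the unit sphere of $E$.

\begin{MainTheorem}\label{mthm:obstruction}
Let $K\subset\Gr_r(V)$ be compact and subanalytic, and assume $2r>n+k$. Then
\[
\frac{\{\text{fields compatible along }K\}}{\{\text{fields extending from }K\}}\;\cong\;H^k(X_K;\R)\otimes\wedge^kV^*.
\]
In particular, the space of obstructions has finite dimension.
\end{MainTheorem}

This applies to all compact real-analytic submanifolds and to all finite sets, however their members intersect. For $k+2\leq r\leq\frac{n+k}2$ there is one further obstruction, a matching condition at each direction. With it we obtain a necessary and sufficient criterion for subanalytic sets whenever $r\geq k+2$; see Theorem~\ref{thm:general}.

Our last result shows that a thin open set of subspaces can already force the existence of a global valuation.

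\begin{MainTheorem}\label{mthm:hartogs}
Let $r\geq k+2$, and let $U\subset\Gr_r(V)$ be an open set whose members cover $V$. Assume that $2r>n+k$, or that $\{E\in U:\xi\in E\}$ is connected for every $\xi\in S(V)$. Then every smooth compatible family on $U$ is the restriction of a unique $\Phi\in\Val_k^\infty(V)$.
\end{MainTheorem}

For $U=\Gr_r(V)$ this is the extension theorem of \cite{FH} for the full grassmannian. If $k\leq n-3$, one may instead take any neighborhood of the circle of hyperplanes containing a fixed subspace of codimension two.

We do not solve the Whitney problem in every form. For thin sets on which only values are prescribed, it contains the classical problem for functions studied by Fefferman \cite{Fe}, and our results do not decide it. In particular, they do not contain the theorems of \cite{FH} on arrangements and submanifolds. We do not treat $r=k$. For non-subanalytic sets with $n\leq(k+2)c$ and $r\geq k+2$, we only reduce the problem to one for the exterior derivative.

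\subsection*{Proof ideas and organization of the article}
We follow \cite{FH} in using the Alesker--Fourier transform to replace valuations by exact forms on spheres, so that restriction of valuations becomes restriction of forms. This dictionary is recalled in Section~\ref{sec:bg}.

\subsubsection*{Gluing the forms}
In Section~\ref{sec:glue} we show that the forms of a compatible field glue to one form on $S(V)$, which is closed to infinite order along $X_K$. The algebraic step is an infinitesimal version of a lemma of Wannerer \cite[Prop.~4.4]{Wa}, whose global version is used in \cite{FH}. The gluing itself uses Whitney's theorem.

\subsubsection*{Finding a primitive}
The set $X_K$ can be fractal and need not be locally contractible. In Section~\ref{sec:poincare} we nevertheless find a primitive along it. The condition $n>(k+2)c$ says that any $k+2$ members of $K$ share a line. We use these lines to contract the $k$-skeleton of an $\eps$-net of $X_K$, within distance $C\eps$ of $X_K$ and with bounded volumes. No lower bound on angles between subspaces enters. This is a quantitative version of the nerve argument familiar from the topology of subspace arrangements, for which see \cite{GM}. It gives primitives with losses polynomial in $1/\eps$, and these can be summed over all scales.

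\subsubsection*{Proofs of the main results}
Theorem~\ref{mthm:whitney}, Corollary~\ref{mcor:values} and Theorem~\ref{mthm:obstruction} are proved in Section~\ref{sec:closed}, and Theorem~\ref{mthm:hartogs} in Section~\ref{sec:open}.

\section{Background and preparations}\label{sec:bg}

A smooth section of a vector bundle is \emph{flat} on a set if all its derivatives vanish there. On a compact manifold, it is flat on a closed set $Z$ if and only if it is $O(\dist(\cdot,Z)^\infty)$. In that case its derivatives satisfy the same bound. For Whitney fields and Whitney's theorem we refer to \cite{Ma}.

\subsection{Double forms}
For a Euclidean space $H$ with basis $e_i$ and dual basis $e^i$, let
\[
b:\wedge^pH^*\otimes\wedge^qH^*\to\wedge^{p+1}H^*\otimes\wedge^{q-1}H^*,\qquad b(\alpha\otimes\beta)=\sum_i(e^i\wedge\alpha)\otimes\iota_{e_i}\beta .
\]
The degree $k$ is fixed, and we write $A_p(H)$ for the kernel of $b$ on $\wedge^pH^*\otimes\wedge^kH^*$. We need three standard facts.
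\begin{enumerate}
\item[(a)] The map $b:\wedge^{k-1}H^*\otimes\wedge^kH^*\to\wedge^kH^*\otimes\wedge^{k-1}H^*$ is bijective.
\item[(b)] For $k\leq p\leq\dim H$, the $\GL(H)$-module $A_p(H)$ is irreducible.
\item[(c)] For $Q\in A_k(H)$ and $v=(v_1,\dots,v_k)\in H^k$, put
\[
Q(v)=Q(v_1\wedge\dots\wedge v_k,\,v_1\wedge\dots\wedge v_k).
\]
This identifies $A_k(H)$ with the space of polynomials $f$ on $H^k$ that satisfy $f(vg)=(\det g)^2f(v)$ for all $g\in\GL_k$.
\end{enumerate}
The first two follow from skew Howe duality \cite{Ho}, in which $b$ is the raising operator of $\mathfrak{gl}_2$. The third combines the first fundamental theorem for $\SL_k$ with \cite[\S2.1]{FH}.

An element $Q\in A_p(H)$ restricts to $Q|_G\in A_p(G)$ on every subspace $G\subset H$.

\begin{Lemma}\label{lem:jets}
Let $k\leq p\leq s\leq\dim H$. There are $L$ and $C$ such that, at every $G_0\in\Gr_s(H)$, the $L$-jet of $G\mapsto Q|_G$ determines $Q\in A_p(H)$, and
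\[
|Q|\leq C\delta^{-L}\sup_{\dist(G,G_0)\leq\delta}\big|Q|_G\big|,\qquad 0<\delta\leq1 .
\]
\end{Lemma}
\begin{proof}
The forms that vanish on all $G\in\Gr_s(H)$ make up a submodule of $A_p(H)$. It does not contain $(e^1\wedge\dots\wedge e^p)\otimes(e^1\wedge\dots\wedge e^k)$, so it is zero by (b). The section $G\mapsto Q|_G$ is real-analytic, hence $Q$ is determined by its infinite jet at $G_0$. As $A_p(H)$ has finite dimension, a jet of some finite order $L$ suffices. By Taylor's formula, the supremum is then at least $(C_1\delta^L-C_2\delta^{L+1})|Q|$ with $C_1>0$. This proves the inequality for small $\delta$, and so for all $\delta\leq1$. By orthogonal invariance, $L$ and $C$ do not depend on $G_0$.
\end{proof}

\subsection{Valuations and differential forms}
For a subspace $E\subset V$, let $\Omega^p_E=\Omega^p(S(E),\wedge^kE^*)$. If $F\subset E$, restricting both the form and its values gives a map $\res_F:\Omega_E^p\to\Omega_F^p$, which commutes with $d$. For $\alpha\in\Omega_E^p$, let $\iota\alpha$ be obtained by contracting the values of $\alpha$ at $\xi$ with the vector $\xi$. We call $\alpha$ \emph{vertical} if $\iota\alpha=0$. A vertical form is a section of $\wedge^pH^*\otimes\wedge^kH^*$, where $H=E\cap\xi^\perp$.

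The next statement is all that we use about valuations, besides Hadwiger's description of $\Val_k$ in dimension $k$. It combines the Alesker--Fourier transform \cite{Al11} with the kernel theorem of Bernig and Br\"ocker \cite{BB}; see \cite[\S2.2]{FH}.

\begin{Proposition}\label{prop:dictionary}
For $\dim E>k$ there is an isomorphism of Fr\'echet spaces $\phi\mapsto\tau_\phi$, natural with respect to isometries, from $\Val_k^\infty(E)$ onto the space of exact vertical forms in $\Omega_E^k$. If $F\subset E$ and $\dim F>k$, then $\res_F\tau_\phi=\tau_{\phi|_F}$.
\end{Proposition}

In linear coordinates, put $b\alpha=\sum_id\xi^i\wedge\iota_{e_i}\alpha$, with the contraction again acting on values. On vertical forms this is the operator $b$ above. Differentiating $\iota\alpha=\sum_i\xi^i\iota_{e_i}\alpha$ gives
\begin{equation}\label{eq:commute}
d\iota\alpha=\iota d\alpha+b\alpha,\qquad db\alpha=-bd\alpha .
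\end{equation}
Thus a closed vertical $k$-form is a section of $A_k(H)$. Conversely, if $\tau$ is any section of $A_k(H)$, then $d\tau$ is vertical and is a section of $A_{k+1}(H)$.

The following is Rumin's correction \cite{Ru}, written in these terms.

\begin{Lemma}\label{lem:rumin}
Let $\alpha$ be a closed $\wedge^kV^*$-valued $k$-form on an open subset of $S(V)$. There is a $(k-1)$-form $\zeta$, obtained from $\iota\alpha$ by a smooth bundle map, such that $\alpha+d\zeta$ is vertical.
\end{Lemma}
\begin{proof}
The form $\iota\alpha$ takes values in $\wedge^{k-1}(\xi^\perp)^*$. By (a), there is a unique vertical $\zeta$ with $b\zeta=\iota\alpha$. By \eqref{eq:commute}, $\iota d\zeta=-b\zeta=-\iota\alpha$.
\end{proof}

\section{From fields of valuations to forms on the sphere}\label{sec:glue}

In this section $r\geq k+2$, the set $K\subset\Gr_r(V)$ is closed, and $\phi$ is compatible along $K$. Let
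\[
\mathcal P=\{(E,\xi):E\in\Gr_r(V),\ \xi\in S(E)\},\qquad \pi(E,\xi)=\xi,
\]
and $Z=\{(E,\xi)\in\mathcal P:E\in K\}$. Then $\pi(Z)=X_K$, and the distance from $(E,\xi)$ to $Z$ is comparable to $d_K(E)$. The field defines a smooth section
\[
t(E,\xi)=\tau_{\phi_E}(\xi)\in A_k(E\cap\xi^\perp)
\]
over $\mathcal P$. If $P\subset E\cap E'\cap\xi^\perp$ is a $k$-plane, then Proposition~\ref{prop:dictionary} and compatibility on $F=P\oplus\R\xi$ give
\begin{equation}\label{eq:compat}
t(E,\xi)|_P-t(E',\xi)|_P=O\big((d_K(E)+d_K(E'))^\infty\big).
\end{equation}

\subsection{Extending double forms infinitesimally}

\begin{Lemma}\label{lem:formal}
Let $s\geq k+1$ and $G_0\in\Gr_s(H)$. Let $G\mapsto t_G\in A_k(G)$ be smooth near $G_0$. Assume that $t_G|_P-t_{G'}|_P$, as a section over the manifold of triples $(P,G,G')$ with $P\subset G\cap G'$ and $\dim P=k$, is flat at all points $(P,G_0,G_0)$. Then there is $Q\in A_k(H)$ such that $t_G-Q|_G$ is flat at $G_0$.
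\end{Lemma}
\begin{proof}
Fix independent vectors $v_1^0,\dots,v_k^0,w^0$ in $G_0$. For $v\in H^k$ near $v^0$, choose smoothly a subspace $G(v)$ containing all $v_i$, with $G(v^0)=G_0$. Put $f(v)=t_{G(v)}(v)$. By assumption,
\begin{equation}\label{eq:choice}
t_G(v)-f(v)\quad\text{is flat at }(G_0,v^0)
\end{equation}
on the manifold of pairs $(G,v)$ with $v\in G^k$.

For $(v,w)$ near $(v^0,w^0)$, choose smoothly a subspace $G(v,w)$ containing $w$ and all $v_i$, with $G(v^0,w^0)=G_0$. By \eqref{eq:choice},
\[
f(v_1+\lambda w,v_2,\dots,v_k)-t_{G(v,w)}(v_1+\lambda w,v_2,\dots,v_k)
\]
is flat at $(v,w,\lambda)=(v^0,w^0,0)$. The second term is a quadratic polynomial in $\lambda$. Hence $D^3_{v_1}f(v)(w,w,w)$ is flat at $(v^0,w^0)$. Each of its Taylor coefficients in $v$ is a cubic form in $w$ that is flat at $w^0$, and is therefore zero. The same holds for $v_2,\dots,v_k$. Consequently, the Taylor series $\hat f$ of $f$ at $v^0$ is a polynomial.

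Next, apply \eqref{eq:choice} to the pair $(G(v),vg)$, with $g\in\GL_k$ near the identity. It shows that the polynomial $\hat f(vg)-(\det g)^2\hat f(v)$ is flat at $(v^0,1)$, so it vanishes identically. By (c), $\hat f(v)=Q(v)$ for some $Q\in A_k(H)$.

Now $(t_G-Q|_G)(v)$ is flat at $(G_0,v^0)$. Trivialize the tautological bundle near $G_0$. Each Taylor coefficient of $t_G-Q|_G$ is then an element of $A_k(G_0)$ whose polynomial is flat at $v^0$. By (c), it is zero.
\end{proof}

The fiber of $\pi$ over $\xi$ is $\Gr_{r-1}(\xi^\perp)$. By Lemma~\ref{lem:jets}, taking the $L$-jet of $G\mapsto Q|_G$ along this fiber is an injective bundle map over $\mathcal P$. Choose a smooth left inverse and apply it to the fiberwise $L$-jet of $t$. We obtain a smooth section
\[
T(E,\xi)\in A_k(\xi^\perp).
\]
The map $t\mapsto T$ is a linear differential operator. If $t(E,\xi)=Q(\xi)|_{E\cap\xi^\perp}$ for a section $Q$ of $A_k(\xi^\perp)$, then $T=Q\circ\pi$.

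\begin{Lemma}\label{lem:T}
For every $p\in Z$ there is a smooth section $Q$ of $A_k(\xi^\perp)$ near $\pi(p)$ such that $T-Q\circ\pi$ is flat at $p$. Moreover, the following are flat on $Z$:
\begin{enumerate}
\item the section $t(E,\xi)-T(E,\xi)|_{E\cap\xi^\perp}$;
\item the derivative of $T$ along the fibers of $\pi$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $p=(E_0,\xi_0)$, and identify $\xi^\perp$ with $H=\xi_0^\perp$ by rotations depending smoothly on $\xi$. Then $t$ becomes a function of $\xi$ and $G\in\Gr_{r-1}(H)$. By \eqref{eq:compat}, each of its Taylor coefficients in $\xi$ satisfies the assumption of Lemma~\ref{lem:formal}, with $G_0=E_0\cap H$. We obtain a formal series in $\xi$ with coefficients in $A_k(H)$, and by Borel's lemma it is the Taylor series of a smooth $Q$. Thus $t-Q(\xi)|_G$ is flat at $p$. Applying the operator $t\mapsto T$ shows that $T-Q\circ\pi$ is flat at $p$. Both remaining claims follow.
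\end{proof}

\subsection{Matching distant subspaces}
Lemma~\ref{lem:T} compares only nearby subspaces. To descend to the sphere we need the \emph{matching condition}
\begin{equation}\label{eq:match}
T(E,\xi)-T(E',\xi)=O\big((d_K(E)+d_K(E'))^\infty\big),\qquad\xi\in S(E\cap E').
\end{equation}

\begin{Lemma}\label{lem:match}
If $2r>n+k$, then \eqref{eq:match} holds.
\end{Lemma}
\begin{proof}
Let $\delta\in(0,1]$ satisfy $\delta\geq d_K(E)+d_K(E')$. Since $\dim(E\cap E')\geq2r-n\geq k+1$, there is a $k$-plane $P\subset E\cap E'\cap\xi^\perp$. Any $k$-plane $P'\subset\xi^\perp$ within distance $\delta$ of $P$ equals $\sigma P$, where $\sigma$ is joined to the identity by a path of length at most $C\delta$ in the group of rotations fixing $\xi$. Along this path, the images of $E$ and $E'$ stay within $C\delta$ of $K$. Lemma~\ref{lem:T} therefore gives
\[
T(E,\xi)|_{P'}=T(\sigma E,\xi)|_{P'}+O(\delta^\infty)=t(\sigma E,\xi)|_{P'}+O(\delta^\infty),
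\]
and likewise for $E'$. By \eqref{eq:compat}, the restriction of $T(E,\xi)-T(E',\xi)$ to every such $P'$ is $O(\delta^\infty)$. Lemma~\ref{lem:jets} with $p=s=k$ concludes the proof.
\end{proof}

\begin{Lemma}\label{lem:tau}
Assume \eqref{eq:match}. Then there is a smooth section $\tau$ of $A_k(\xi^\perp)$ over $S(V)$ such that $T-\tau\circ\pi$ is flat on $Z$. Its jets on $X_K$ are uniquely determined. Moreover, $\res_E\tau-\tau_{\phi_E}$ is flat on $Z$, and $d\tau$ is flat on $X_K$.
\end{Lemma}
\begin{proof}
For $p=(E,\xi)\in Z$ and $y$ within a fixed small distance of $\xi$, put $T_p(y)=T(\sigma E,y)$, where $\sigma$ is the rotation in the plane of $\xi$ and $y$ that takes $\xi$ to $y$. The derivatives of $T_p$ are bounded uniformly in $p$. If $p'=(E',\xi')\in Z$ and $\xi'$ is close to $\xi$, then \eqref{eq:match} gives
\[
T_p(y)-T_{p'}(y)=O\big((|y-\xi|+|y-\xi'|)^\infty\big).
\]
For every small $\rho>|\xi-\xi'|$, this difference is thus $O(\rho^\infty)$ on the ball of radius $\rho$ around $\xi'$. By Taylor's formula and the equivalence of norms on polynomials of bounded degree, all its derivatives at $\xi'$ are $O(\rho^\infty)$.

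It follows that the infinite jet of $T_p$ at $\xi$ depends only on $\xi$, and that these jets form a Whitney field on $X_K$. Let $\tau$ be a smooth extension of this field. At $p$, the section $T_p$ has the same jet as the section $Q$ of Lemma~\ref{lem:T}. Hence $T-\tau\circ\pi$ is flat on $Z$. This property determines the jets of $\tau$ on $X_K$, since $\pi$ is a submersion. By Lemma~\ref{lem:T}(1), $\res_E\tau-\tau_{\phi_E}$ is flat on $Z$.

As $\tau_{\phi_E}$ is closed, $\res_Ed\tau=d(\res_E\tau-\tau_{\phi_E})$ is flat on $Z$. By \eqref{eq:commute}, $d\tau$ is a section of $A_{k+1}(\xi^\perp)$. Since $r-1\geq k+1$, Lemma~\ref{lem:jets} shows that $(d\tau)\circ\pi$ is obtained from $\res_Ed\tau$ by a linear differential operator. It is therefore flat on $Z$, and so $d\tau$ is flat on $X_K$.
\end{proof}

\subsection{A criterion for extension}

\begin{Proposition}\label{prop:criterion}
The field $\phi$ extends from $K$ if and only if \eqref{eq:match} holds and there is $\eta\in\Omega_V^{k-1}$ such that $\tau-d\eta$ is flat on $X_K$.
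\end{Proposition}
\begin{proof}
Suppose that $\Phi$ extends $\phi$. Then $\res_E\tau_\Phi-\tau_{\phi_E}$ is flat on $Z$, and hence so is $\tau_\Phi\circ\pi-T$. This gives \eqref{eq:match}. It also shows that $\tau$ has the same jets on $X_K$ as the exact form $\tau_\Phi$.

Conversely, apply Lemma~\ref{lem:rumin} to $d\eta$. Since $\iota d\eta=\iota(d\eta-\tau)$ is flat on $X_K$, so is $\zeta$. The form $d(\eta+\zeta)$ is exact and vertical, so it equals $\tau_\Phi$ for some $\Phi\in\Val_k^\infty(V)$. It differs from $\tau$ by a form that is flat on $X_K$. Thus $\tau_{\Phi|_E}-\tau_{\phi_E}$ is flat on $Z$, and Proposition~\ref{prop:dictionary} gives $\Phi|_E-\phi_E=O(d_K(E)^\infty)$.
\end{proof}

\section{Primitives on unions of great spheres}\label{sec:poincare}

This section concerns scalar forms only. We write $X=X_K$, and $X_\eps$ for the open $\eps$-neighborhood of $X$ in $S(V)$, with respect to the Euclidean distance.

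\begin{Theorem}\label{thm:poincare}
Let $K\subset\Gr_r(V)$ be closed, and assume $n>(k+2)c$. If $\alpha$ is a smooth $k$-form on $S(V)$ such that $d\alpha$ is flat on $X$, then there is a smooth $(k-1)$-form $\eta$ such that $\alpha-d\eta$ is flat on $X$.
\end{Theorem}

\subsection{Filling small simplices}
Given a small $\eps>0$, choose a maximal $\eps$-separated set $\{p_a\}$ in $X$, and subspaces $E_a\in K$ with $p_a\in E_a$. Let $\mathcal N$ be the simplicial complex whose simplices are the non-empty sets $I$ of indices with $|p_a-p_{a'}|\leq6\eps$ for all $a,a'\in I$. The number of simplices containing a given vertex is bounded in terms of $n$. Define $j:|\mathcal N|\to S(V)$ by sending $a$ to $p_a$, extending affinely over each simplex, and projecting radially.

\begin{Lemma}\label{lem:fill}
There are $\eps_0>0$ and $C_0\geq1$, depending only on $n$, with the following property. If $\eps\leq\eps_0$, then to every oriented simplex $\sigma$ of $\mathcal N$ of dimension at most $k$ one can attach a smooth singular chain $\Gamma\sigma$ in $X_{C_0\eps}$, of dimension $\dim\sigma+1$, such that
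\[
\Big|\int_{\Gamma\sigma}\beta\Big|\leq C_0\sup_{X_{C_0\eps}}|\beta|\quad\text{for all forms }\beta,
\]
and $\partial\Gamma\sigma=j(\sigma)-\Gamma\partial\sigma$ as currents whenever $\dim\sigma\geq1$.
\end{Lemma}
\begin{proof}
\textsl{Step 1.} Add a new index $*$, and fix any $E_*\in K$. Let $\mathcal C$ be the cone with apex $*$ over the $k$-skeleton of $\mathcal N$. A simplex $I$ of $\mathcal C$ has at most $k+2$ elements, and at most $k+1$ if $*\notin I$. The subspace $E_I=\bigcap_{a\in I}E_a$ satisfies
\begin{equation}\label{eq:dim}
\dim E_I\geq n-|I|c\geq(k+2-|I|)c+1\geq k+3-|I| .
\end{equation}
We claim that there are $\theta=\theta(n)>0$ and unit vectors $v_I\in E_I$ such that, for every chain $I_1\subsetneq\dots\subsetneq I_m$ in $\mathcal C$,
\begin{enumerate}
\item[(i)] $v_{I_1}\notin\Span\{v_{I_2},\dots,v_{I_m}\}$;
\item[(ii)] if $*\notin I_m$ and $a\in I_1$, then $\dist\big(v_{I_1},\Span\{p_a,v_{I_2},\dots,v_{I_m}\}\big)\geq\theta$.
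\end{enumerate}

Choose the vectors in order of decreasing $|I|$, and consider the conditions with $I_1=I$. The span in (i) has dimension at most $m-1\leq k+2-|I|$. The span in (ii) has dimension at most $m\leq k+2-|I|$. By \eqref{eq:dim}, each of these spans is orthogonal to some unit vector $u\in E_I$. Hence a condition of type (i) excludes a null subset of $S(E_I)$. A condition of type (ii) excludes only vectors $v$ with $|\langle v,u\rangle|<\theta$, a set of relative measure at most $C(n)\theta$. There are finitely many conditions of type (i). The number of conditions of type (ii) is bounded in terms of $n$, since they involve only simplices of $\mathcal N$ containing $I$. So for $\theta$ small enough, $v_I$ can be chosen.

\textsl{Step 2.} Let $Y$ be the product of the $k$-skeleton of $\mathcal N$ with $[0,1]$, with $|\mathcal C|$ attached along the top. Topologically, $Y$ is a cone over the bottom. We give $\mathcal C$ its barycentric subdivision, and the product the standard triangulation that is unsubdivided at the bottom and barycentric at the top. Map a bottom vertex $a$ to $p_a$ and the barycenter of $I$ to $v_I$, and extend affinely. Besides the bottom simplices, the resulting affine simplices in $V$ are of two kinds.

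The first kind has vertices $v_{I_1},\dots,v_{I_m}$ for a chain in $\mathcal C$. By (i) they are linearly independent, and they all lie in $E_{I_1}$. So the simplex misses the origin, and its radial projection lies in $X$.

The second kind has vertices $p_{a'}$, $a'\in J$, and $v_{I_1},\dots,v_{I_m}$, where $\emptyset\neq J\subset I_1\subsetneq\dots\subsetneq I_m$ and $*\notin I_m$. Fix $a\in J$. The unit vectors $p_a,v_{I_m},\dots,v_{I_1}$ all lie in $E_a$. By (ii), each is at distance at least $\theta$ from the span of those before it. Therefore all their convex combinations have norm at least some $\theta'=\theta'(n)>0$. Every point of our simplex is within $6\eps$ of such a combination. If $\eps\leq\theta'/12$, the simplex misses the origin, and its radial projection lies within $C(n)\eps$ of $S(E_a)$.

\textsl{Step 3.} Radial projection thus gives a map $Y\to X_{C_0\eps}$ that equals $j$ on the bottom. Let $\Gamma\sigma$ be the image of the oriented cone over $\sigma$. The boundary formula is that of a cone.

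The chain $\Gamma\sigma$ consists of boundedly many radial projections of affine simplices. If the vertices of such a simplex are linearly independent, it projects injectively into a great sphere of its own dimension. Otherwise the Jacobian of the projection vanishes. In both cases the volume, counted with multiplicity, is bounded in terms of $n$. Enlarging $C_0$ completes the proof.
\end{proof}

\subsection{A homotopy formula at one scale}
Recall that a simplicial form on $\mathcal N$ is a collection of smooth forms on the closed simplices, compatible with restriction to faces. Let $\mathcal I$ be integration over simplices, and let $\mathcal W$ be Whitney's map from cochains to simplicial forms \cite{Wh57}, so that $d\mathcal W=\mathcal W\delta$ for the coboundary $\delta$. Dupont \cite{Du} constructed an operator $s$ of degree $-1$ on simplicial forms with
\begin{equation}\label{eq:dupont}
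\omega-\mathcal W\mathcal I\omega=ds\omega+sd\omega .
\end{equation}
On each simplex, $\mathcal W$ and $s$ are given by universal formulas in the data on that simplex. They involve only polynomial forms and the Poincar\'e homotopy operators centered at the vertices. In particular, $s$ is bounded in each $C^l$-norm, and the $C^l$-norms of $\mathcal W$ applied to a cochain are bounded by the maximum of that cochain. The constants depend only on $l$ and the dimension of the simplex.

\begin{Lemma}\label{lem:homotopy}
After enlarging $C_0$, for every $\eps\leq\eps_0$ there is a linear operator $D_\eps$ of degree $-1$, taking forms of degree $k$ or $k+1$ on $S(V)$ to forms on $X_\eps$, such that
\[
\alpha=dD_\eps\alpha+D_\eps d\alpha\quad\text{on }X_\eps
\]
for every $k$-form $\alpha$, and
\[
\|D_\eps\beta\|_{C^l(X_\eps)}\leq C(n,l)\,\eps^{-l-k}\,\|\beta\|_{C^l(X_{C_0\eps})},\qquad l\geq0 .
\]
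\end{Lemma}
\begin{proof}
The balls of radius $2\eps$ around the points $p_a$ cover $X_\eps$. Choose a partition of unity $(\varphi_a)$ on $X_\eps$, with $\varphi_a$ supported within $3\eps$ of $p_a$ and $\|\varphi_a\|_{C^l}\leq C(n,l)\eps^{-l}$. It defines a map $\varphi:X_\eps\to|\mathcal N|$, which near each point is a smooth map into a single closed simplex. Hence simplicial forms pull back to smooth forms.

The map $j\circ\varphi$ moves points by at most $C\eps$. Projecting segments radially gives a homotopy from $j\circ\varphi$ to the inclusion of $X_\eps$, inside $X_{C_0\eps}$. Its homotopy operator $B$ satisfies
\[
\alpha-\varphi^*j^*\alpha=dB\alpha+Bd\alpha .
\]
For a form $\beta$ of degree $k$ or $k+1$, define a cochain by $(\Gamma^*\beta)(\sigma)=\int_{\Gamma\sigma}\beta$. By Lemma~\ref{lem:fill} and Stokes' theorem,
\[
\mathcal Ij^*\alpha=\delta\Gamma^*\alpha+\Gamma^*d\alpha .
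\]
Together with \eqref{eq:dupont}, these two identities give the homotopy formula for
\[
D_\eps\beta=B\beta+\varphi^*\big(sj^*\beta+\mathcal W\Gamma^*\beta\big).
\]
The estimate follows from the bounds on $\varphi_a$, on $s$ and $\mathcal W$, and on $\Gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:poincare}}
Put $\eps_i=(2C_0)^{-i}\eps_0$. Choose smooth functions $\chi_i$ with compact support in $X_{\eps_i}$, equal to $1$ on $X_{\eps_i/2}$, and with $\|\chi_i\|_{C^l}\leq C(n,l)\eps_i^{-l}$. Starting from $\alpha_0=\alpha$, define
\[
\eta_i=\chi_iD_{\eps_i}\alpha_i,\qquad\alpha_{i+1}=\alpha_i-d\eta_i .
\]
Then $d\alpha_i=d\alpha$ for all $i$. By Lemma~\ref{lem:homotopy},
\[
\alpha_{i+1}=D_{\eps_i}d\alpha\quad\text{on }X_{\eps_i/2}=X_{C_0\eps_{i+1}} .
\]
The right-hand side does not involve the earlier corrections, so no constants accumulate. Since $d\alpha$ is flat on $X$, its $C^l$-norm on $X_{C_0\eps_i}$ is $O(\eps_i^\infty)$ for every $l$. The polynomial loss in Lemma~\ref{lem:homotopy} does not affect such a bound. Hence, for every $l$,
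\[
\|\alpha_{i+1}\|_{C^l(X_{C_0\eps_{i+1}})}=O(\eps_i^\infty),\qquad\|\eta_{i+1}\|_{C^l(S(V))}=O(\eps_i^\infty).
\]
The series $\eta=\sum_i\eta_i$ therefore converges in $C^\infty$. For every $i$ we have $\alpha-d\eta=\alpha_{i+1}-\sum_{m>i}d\eta_m$. Letting $i\to\infty$ shows that all derivatives of $\alpha-d\eta$ vanish on $X$. \qed

\section{Extension from closed sets}\label{sec:closed}

\subsection{Above the threshold}

\begin{proof}[Proof of Theorem~\ref{mthm:whitney}, (2)$\Rightarrow$(1)]
We have $2r-n=n-2c\geq kc+1\geq k+1$, and hence also $r\geq k+2$. By Lemmas~\ref{lem:match} and \ref{lem:tau}, the field defines a form $\tau$ with $d\tau$ flat on $X_K$. Apply Theorem~\ref{thm:poincare} to each component of $\tau$, and conclude by Proposition~\ref{prop:criterion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{mcor:values}]
For (1), multiply $\phi$ by a function in $C_c^\infty(U)$ that equals $1$ near $K$. The resulting field is compatible along $K$, and Theorem~\ref{mthm:whitney} applies.

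For (2), it suffices to show that the field is compatible along $K=\overline U$. Fix a dimension for $F$, and consider $\phi_E|_F-\phi_{E'}|_F$ on the compact manifold of triples $(F,E,E')$ with $F\subset E\cap E'$. It vanishes on the open set where $E,E'\in U$. Every triple with $E,E'\in K$ lies in the closure of this set. For $E\neq E'$ this holds because distinct hyperplanes are transversal, and for $E=E'$ one approximates by triples $(F_1,E_1,E_1)$. So the difference is flat on the set $\mathcal T_K$ of triples with $E,E'\in K$.

Now let $(F,E,E')$ be arbitrary, with $\delta=d_K(E)+d_K(E')$ small. Let $E_0,E_0'\in K$ be nearest to $E,E'$. If the angle between $E$ and $E'$ is at least $\sqrt\delta$, then $F$ is within $C\sqrt\delta$ of a subspace of $E_0\cap E_0'$. Otherwise the triple is within $C\sqrt\delta$ of one of the form $(F_0,E_0,E_0)$. In both cases its distance to $\mathcal T_K$ is at most $C\sqrt\delta$, so the difference is $O(\delta^\infty)$.
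\end{proof}

\subsection{Obstructions}
We first show that every cohomology class near $X_K$ comes from a compatible field.

\begin{Lemma}\label{lem:realize}
Assume $2r>n+k$. Let $\alpha$ be a closed $\wedge^kV^*$-valued $k$-form on a neighborhood of $X_K$. Then there is a field $\phi$, exactly compatible on a neighborhood of $K$, whose form $\tau$ from Lemma~\ref{lem:tau} can be taken to be $\alpha+d\zeta$ near $X_K$, for some smooth $\zeta$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{lem:rumin}, we may assume that $\alpha$ is vertical. For $E$ near $K$, the form $\res_E\alpha$ is closed and vertical. It is exact, because $1\leq k<r-1=\dim S(E)$. By Proposition~\ref{prop:dictionary}, it equals $\tau_{\phi_E}$ for a unique valuation $\phi_E$, which depends smoothly on $E$. Any two subspaces $E,E'$ meet in dimension greater than $k$. So $\phi_E$ and $\phi_{E'}$ agree on $E\cap E'$, by the same proposition. Multiplying by a cutoff function that equals $1$ near $K$ gives a field, and $T=\alpha\circ\pi$ near $Z$.
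\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:whitney}, sharpness]
Assume $n\leq(k+2)c$. We distinguish two cases.

\textsl{Case 1: $2r\leq n+k$.} Choose $E_1,E_2\in\Gr_r(V)$ whose intersection has dimension $\max\{1,2r-n\}\leq k$, and a unit vector $\xi\in E_1\cap E_2$. Take a non-zero odd $\Psi\in\Val_k^\infty(V)$. After a rotation, $\tau_\Psi(\xi)\neq0$. Let $\phi$ be a field with $\phi_E=0$ near $E_1$ and $\phi_E=\Psi|_E$ near $E_2$.

A subspace near $E_1$ meets a subspace near $E_2$ in dimension at most $k$. On such an intersection $\Psi$ vanishes, because its restriction is both odd and a multiple of the $k$-dimensional volume. So $\phi$ is exactly compatible near $K=\{E_1,E_2\}$.

Suppose that $\Phi$ extends $\phi$ from $K$. Lemma~\ref{lem:jets}, with $p=k$ and $s=r-1$, applied at $E_1$ gives $\tau_\Phi(\xi)=0$. Applied at $E_2$, it gives $\tau_\Phi(\xi)=\tau_\Psi(\xi)$. This is a contradiction.

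\textsl{Case 2: $2r>n+k$.} Let $e_1,\dots,e_n$ be an orthonormal basis. For $1\leq i\leq k+2$, let $L_i$ be spanned by $e_i$ and by $c-1$ of the vectors $e_{k+3},\dots,e_n$. This is possible since $c-1\leq n-k-2$. As $(k+2)(c-1)\geq n-k-2$, we can arrange that the $L_i$ together span $V$. Put $E_i=L_i^\perp$ and $K=\{E_1,\dots,E_{k+2}\}$.

Define a smooth map $g$ from $S(V)$ to the standard $(k+1)$-simplex $\Delta$ by
\[
g_i(\xi)=\frac{|\pr_{L_i}\xi|^2}{\sum_m|\pr_{L_m}\xi|^2}.
\]
It maps $X_K$ into $\partial\Delta$. Let $\omega$ be the pullback by $g$ of the angular $k$-form around the barycenter of $\Delta$. This is a closed form near $X_K$.

Let $\Sigma$ be the radial projection of the boundary of the simplex with vertices $e_1,\dots,e_{k+2}$. The facet opposite $e_i$ lies in $E_i$, so $\Sigma\subset X_K$. Moreover, $g$ maps $\Sigma$ homeomorphically onto $\partial\Delta$. Hence $\int_\Sigma\omega\neq0$.

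Apply Lemma~\ref{lem:realize} to $\omega\otimes w$, where $0\neq w\in\wedge^kV^*$. The resulting field has $\int_\Sigma\tau\neq0$. So $\tau$ cannot agree with an exact form along $X_K$, and by Proposition~\ref{prop:criterion} the field does not extend from $K$.
\end{proof}

For subanalytic sets we use the Poincar\'e lemma of Brasselet and Pflaum \cite{BP}. It states that, on a compact subanalytic set $X$, the sheaves of smooth forms modulo forms flat on $X$ make up a fine resolution of the constant sheaf $\R$. Thus a $k$-form whose differential is flat on $X$ has a class in $H^k(X;\R)$. This class vanishes if and only if the form agrees with an exact form up to a form flat on $X$.

\begin{Theorem}\label{thm:general}
Let $r\geq k+2$, and let $K\subset\Gr_r(V)$ be compact and subanalytic. A field extends from $K$ if and only if it is compatible along $K$, it satisfies \eqref{eq:match}, and the class $[\tau]\in H^k(X_K;\R)\otimes\wedge^kV^*$ vanishes.
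\end{Theorem}
\begin{proof}
The set $X_K=\pi(Z)$ is the image of a compact subanalytic set under an analytic map, so it is subanalytic. The claim now follows from Proposition~\ref{prop:criterion} and the theorem just quoted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:obstruction}]
The assumption implies $r\geq k+2$, and \eqref{eq:match} holds by Lemma~\ref{lem:match}. So $\phi\mapsto[\tau]$ is a linear map on the space of fields compatible along $K$. By Theorem~\ref{thm:general}, its kernel consists of the fields that extend.

Germs of smooth forms along $X_K$ make up another fine resolution of the constant sheaf, and passing to jets is a morphism of resolutions. Hence every class is represented by a form that is closed on a neighborhood of $X_K$. By Lemma~\ref{lem:realize}, the map $\phi\mapsto[\tau]$ is onto. Finally, a compact subanalytic set is triangulable, so its cohomology has finite dimension.
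\end{proof}

\section{Extension from open sets}\label{sec:open}

\begin{proof}[Proof of Theorem~\ref{mthm:hartogs}]
The section $T$ is constructed locally, so it is defined on $\mathcal P_U=\{(E,\xi)\in\mathcal P:E\in U\}$. After a cutoff, the results of Section~\ref{sec:glue} apply to every finite set $K\subset U$. Lemma~\ref{lem:T} then shows that $t(E,\xi)=T(E,\xi)|_{E\cap\xi^\perp}$ on $\mathcal P_U$, and that $T$ is locally constant on the fibers of $\pi$.

In fact $T$ is constant on each fiber. This is clear if the fibers are connected. If $2r>n+k$, it follows from Lemma~\ref{lem:match} with $K=\{E,E'\}$. Since $\pi:\mathcal P_U\to S(V)$ is a surjective submersion, $T=\tau\circ\pi$ for a smooth section $\tau$ of $A_k(\xi^\perp)$ over all of $S(V)$. It satisfies $\res_E\tau=\tau_{\phi_E}$ for every $E\in U$.

At each $\xi$, the form $d\tau(\xi)\in A_{k+1}(\xi^\perp)$ vanishes on a non-empty open set of subspaces of dimension $r-1\geq k+1$. By Lemma~\ref{lem:jets}, $d\tau=0$. As $1\leq k<n-1$, the form $\tau$ is exact. By Proposition~\ref{prop:dictionary}, $\tau=\tau_\Phi$ for some $\Phi\in\Val_k^\infty(V)$, and $\Phi|_E=\phi_E$ for all $E\in U$.

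If $\Phi'$ is another extension, then $\tau_{\Phi-\Phi'}(\xi)$ vanishes on a non-empty open set of subspaces for every $\xi$. Lemma~\ref{lem:jets} gives $\Phi'=\Phi$.
\end{proof}

\end{document}
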